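\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\R{\mathbf{R}}
\def\N{\mathbf{N}}
\def\cO{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\w{\mathfrak{w}}
\def\Cl{\mathrm{Cl}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\ord{\mathrm{ord}}
\def\sgn{\mathrm{sgn}}
\def\leg#1#2{\Bigl(\frac{#1}{#2}\Bigr)}

\title[Signature ranks of units]{Signature ranks of units in totally real fields of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11R27, Secondary: 11R29, 11R80}

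\begin{document}

\begin{abstract}
The narrow class number of a totally real field of degree $n$ is $2^\delta$ times its class number, where $n-\delta$ is the signature rank of its units and $0 \le \delta \le n-1$. We prove that in every even degree, every positive value of $\delta$ is taken by infinitely many fields. The fields can be chosen with odd class number exactly when the Armitage--Fr\"ohlich theorem permits it. In every odd degree $n \ge 5$ we construct infinitely many $S_n$-fields, with prescribed completions at finitely many primes, for which $\delta \ge \lfloor (2n-1)/3 \rfloor$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Whether a real quadratic field has units of all four signatures is the classical question of the negative Pell equation. For a totally real field $K$ of any degree $n$, the signatures of the units form a subspace of $\F_2^n$. Its dimension is the \emph{signature rank} of $K$, and its codimension $\delta(K)$ is the \emph{deficiency}. If $U$ is the unit group, $U^+$ is the subgroup of totally positive units, and $h$ and $h^+$ are the class number and the narrow class number, then
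$$
2^{\delta(K)} = [U^+ : U^2] = h^+/h .
$$
The unit $-1$ shows that $0 \le \delta(K) \le n-1$. Which values occur in degree $n$?

One expects that they all do. For odd $n$, Dummit and Voight \cite{DV} conjecture that each value is taken by a positive proportion of the totally real $S_n$-fields, and Breen \cite{breen} has studied their heuristics in even degree. Much less has been proved. Dummit and Kisilevsky \cite{DK} showed that every value is taken by infinitely many biquadratic fields, and that the deficiency is unbounded among multiquadratic fields. There are infinitely many cyclic cubic fields of deficiency $2$ by work of Breen, Varma, Voight, and Elkies \cite{BVV}. In every odd degree, the averages of Ho, Shankar, and Varma \cite{HSV} provide many fields of small deficiency.

Our main result (see Corollary \ref{small} and Theorem \ref{even}) treats all even degrees.

\begin{introthm}
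\label{thma}
Let $n$ be even and let $1 \le \delta \le n-1$. There are infinitely many totally real fields $K$ of degree $n$ with $\delta(K) = \delta$. If $\delta \le n/2$, then infinitely many of them have odd class number.
\end{introthm}

The value $n/2$ is a natural threshold. By the theorem of Armitage and Fr\"ohlich \cite{AF}, as sharpened by Oriat \cite{oriat} (see also \cite{DV}), the narrow and ordinary class groups satisfy
\begin{equation}
\label{af}
\dim_{\F_2} \Cl^+(K)[2] - \dim_{\F_2}\Cl(K)[2] \le \lfloor n/2 \rfloor .
\end{equation}
So if $\delta(K) > n/2$, the class number is even and $\Cl^+(K)$ has elements of order $4$. In particular the last assertion of Theorem \ref{thma} cannot be extended to larger $\delta$.

In even degree, genus theory helps to supply these elements of order $4$. In odd degree it does not, but the threshold can still be passed by a fixed fraction of $n$ (see Theorem \ref{odd}).

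\begin{introthm}
\label{thmb}
Let $n \ge 5$ be odd. For each prime $q$ in a finite set, let $L_q$ be an \'etale $\Q_q$-algebra of degree $n$. There are infinitely many totally real $S_n$-fields $K$ of degree $n$ such that $K \otimes \Q_q \cong L_q$ for each of these $q$, and
$$
\delta(K) \ge \lfloor (2n-1)/3 \rfloor .
$$
\end{introthm}

These theorems fall short of the full question in two respects. In even degree the one remaining value, $\delta = 0$, is obtained here only under a condition on the odd part of $n$ (Remark \ref{zero}). In odd degree we prove a lower bound, and we do not realize each value of $\delta$.

The range $\delta \le n/2$ of Theorem \ref{thma} comes from towers of quadratic extensions, starting from a field provided by \cite{HSV}. For larger $\delta$ we have no control of the class group, and most of the units are unknown to us. We constrain their signs by Hilbert reciprocity. Let $K = \Q(\theta)$, where $f(\theta) = 0$. If $z$ is rational and $f(z)$ is a square, then pairing $\theta - z$ with an arbitrary unit gives, under suitable local conditions, a linear relation among the signs of that unit. Prescribing values of $f$ in order to create units or ideal classes is an old idea, used by Ankeny, Brauer, and Chowla \cite{ABC}, Azuhata and Ichimura \cite{AI}, and Nakano \cite{nakano}. The relations obtained in this way come from quadratic characters of $\Cl^+(K)$, so by \eqref{af} at most $n/2$ of them are independent.

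To get more, we allow $\theta - z$ to have odd valuation at a prime $\p$, and we arrange that all units of norm one are squares modulo $\p$. When $n$ is even this is automatic if $\p$ is totally ramified above a prime $p \equiv 1 \pmod{2n}$. When $n$ is odd we take $p = \p^2\q^{n-2}$. A value of $f$ at a Gaussian integer forces the units to be fourth powers modulo $\q$, and the norm carries this information over to $\p$.

The main difficulty is that the prescribed values of $f$ must be compatible at every prime where two interpolation points collide. In even degree we control these primes with the theorem of Green, Tao, and Ziegler, much as bad primes are controlled in \cite{HSW} and \cite{KP}. In odd degree a suitable choice of points makes Dirichlet's theorem sufficient.

We collect the facts we need about Hilbert symbols in \S\ref{hs}, and we treat small deficiencies in \S\ref{quad}. The interpolation points for even degree are chosen in \S\ref{evennodes}, and the proof of Theorem \ref{thma} is completed in \S\ref{evensec}. Sections \ref{oddnodes} and \ref{oddsec} do the same for odd degree and Theorem \ref{thmb}.

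\section{Notation}
\label{notation}

If $K$ is a number field, $U_K$ is its unit group, and $\N$ is the norm from $K$ to $\Q$. A field of degree $n$ is an \emph{$S_n$-field} if its normal closure has Galois group $S_n$. If $\p$ is a prime of $K$ of residue degree one above $p$, we write $u(\p) \in \F_p$ for the reduction of $u$ modulo $\p$.

Suppose $f \in \Q[x]$ is monic and irreducible, with $n$ real roots $\theta_1 < \cdots < \theta_n$, and $K = \Q(\theta) = \Q[x]/(f)$. We number the real places of $K$ by the $\theta_i$, and we write signatures additively:
$$
\sgn(u) = (\sgn_1(u),\ldots,\sgn_n(u)) \in \F_2^n .
$$
For $1 \le k \le n$ put
$$
\sigma_k(u) := \sgn_1(u) + \cdots + \sgn_k(u).
$$
These partial sums are independent linear forms in the signs. Hence the signature rank of $K$ is the dimension of the image of $(\sigma_1,\ldots,\sigma_n) : U_K \to \F_2^n$. Note that $\N u = (-1)^{\sigma_n(u)}$.

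\section{Signs and Hilbert symbols}
\label{hs}

Let $(\;,\;)_v$ denote the quadratic Hilbert symbol at a place $v$. We use the following standard properties (see \cite[Chapters V and VI]{neukirch}).
\begin{itemize}
\item The product of $(\alpha,\beta)_v$ over all places is $1$.
\item If $v \nmid 2\infty$ and $u$ is a unit at $v$, then $(\alpha,u)_v$ is the quadratic residue symbol of $u$, raised to the power $\ord_v(\alpha)$.
\item If $c \in \Q_q^\times$, then $\prod_{v \mid q}(c,u)_v = (c,\N u)_q$.
\end{itemize}
The first two have analogues for the quartic symbol over a field containing $i$.

The binomial series shows that in any finite extension of $\Q_2$, an element congruent to $1$ modulo $8$ is a square, and an element congruent to $1$ modulo $16$ is a fourth power.

\begin{lem}
\label{signs}
Let $f$ and $K$ be as in \S\ref{notation}. Suppose $z \in \Q$, and exactly $k$ of the roots of $f$ are less than $z$. Then for every $u \in U_K$,
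$$
(-1)^{\sigma_k(u)} = \prod_{v \nmid \infty}(\theta - z,u)_v .
$$
\end{lem}

\begin{proof}
The element $\theta - z$ is negative at the first $k$ real places and positive at the others. So the left-hand side is the product of the symbols at the real places.
\end{proof}

\begin{lem}
\label{norm}
Suppose $u \in U_K$ has norm $1$, where $[K:\Q] = n$.
\begin{enumerate}
\item If $p \equiv 1 \pmod{2n}$ and $p\cO_K = \p^n$, then $u(\p)$ is a square.
\item Suppose $n$ is odd, $p \equiv 1 \pmod 4$, and $p\cO_K = \p^2\q^{n-2}$. If $u(\q)$ is a fourth power, then $u(\p)$ is a square.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), reducing the equation $\N u = 1$ gives $u(\p)^n = 1$, and $n$ divides $(p-1)/2$. In (2) it gives $u(\p)^2u(\q)^{n-2} = 1$, so $u(\p)^2$ is a fourth power. Then $u(\p)$ is a square up to sign, and $-1$ is a square in $\F_p$.
\end{proof}

\begin{lem}
\label{dyadic}
Let $n$ be even, and let $e$ be the largest power of $2$ dividing $n$. Suppose $f \in \Z[x]$ is monic and irreducible, $f \equiv x^n+1 \pmod{8e^2}$, and $K = \Q(\theta) = \Q[x]/(f)$. Then for every $u \in U_K$ and $z \in 8\Z$,
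$$
\N u = 1 \quad\text{and}\quad \prod_{v \mid 2}(\theta - z,u)_v = 1 .
$$
\end{lem}

\begin{proof}
Fix $v \mid 2$. By Hensel's lemma there is a $\zeta \in K_v$ with $\zeta^n = -1$ and $\zeta \equiv \theta \pmod 8$. So $(\theta-z)/\zeta$ is a square. Roots of unity of odd order are squares, so $\theta - z$ is a square times a root of unity $\xi \in K_v$ of exact order $2e$.

The local Artin symbol of $u$ acts on $2$-power roots of unity through the inverse of $\nu_v := \N_{K_v/\Q_2}u$. It fixes $\xi$, so $\nu_v \equiv 1 \pmod{2e}$, and its action on $\sqrt{\xi}$ gives
$$
(\theta - z,u)_v = (-1)^{(\nu_v-1)/2e}.
$$
The product of the $\nu_v$ is $\N u = \pm1$, and it is congruent to $1$ modulo $4$, so it is $1$. Since $\nu \mapsto (-1)^{(\nu-1)/2e}$ is a character of $1+2e\Z_2$, the product of the symbols is $1$.
\end{proof}

\section{Quadratic extensions}
\label{quad}

The kernel of $\Cl^+(K) \to \Cl(K)$ is $\F_2^n/\sgn(U_K)$. So if $K$ has odd class number, then the $2$-part of $\Cl^+(K)$ is an $\F_2$-vector space of dimension $\delta(K)$.

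\begin{prop}
\label{step}
Let $F$ be a totally real field of degree $m$, with odd class number and $\delta(F) \le 1$. If $\delta(F) \le \delta \le m$, then $F$ has infinitely many totally real quadratic extensions $K$ with odd class number and $\delta(K) = \delta$.
\end{prop}

\begin{proof}
Choose a basis $\lambda_1,\ldots,\lambda_m$ of $\Hom(U_F,\{\pm1\})$. If $\delta(F) = 1$, we choose it with some care. In that case let $\eta$ be a totally positive unit that is not a square, and let $F(\sqrt{\varepsilon})$ be the unique quadratic extension of $F$ unramified at all finite places. Since the class number is odd, we can take $\varepsilon \in U_F$. We require that
\begin{equation}
\label{lambda}
\lambda_1(\eta) = \lambda_1(\varepsilon) = -1,
\end{equation}
which is possible because a group is not the union of two proper subgroups.

Put $\lambda_0 := \lambda_1\cdots\lambda_\delta$. By the Chebotarev theorem there are infinitely many ways to choose distinct odd primes $\q_0,\ldots,\q_\delta$ of $F$ so that the quadratic residue symbol modulo $\q_i$ restricts to $\lambda_i$ on $U_F$. The product of these symbols is trivial on $U_F$, and the class number of $F$ is odd. So class field theory gives a quadratic extension $K/F$ ramified at the $\q_i$ and at no other place. Let $G := \Gal(K/F) = \{1,\tau\}$.

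By the Hasse norm theorem, a unit of $F$ is a norm from $K$ if and only if it is killed by $\lambda_1,\ldots,\lambda_\delta$. The ambiguous class number formula \cite[Chapter 13, Lemma 4.1]{lang} therefore gives
$$
|\Cl(K)^G| = \frac{|\Cl(F)| \cdot 2^{\delta+1}}{2\,[U_F : U_F \cap \N_{K/F}K^\times]} = |\Cl(F)| .
$$
This is odd, so $K$ has odd class number.

Let $V$ be the $2$-part of $\Cl^+(K)$, which is killed by $2$. We claim that $G$ acts trivially on $V$. The endomorphism $1+\tau$ of $V$ factors through the $2$-part of $\Cl^+(F)$. If $\delta(F) = 0$, that group is trivial. If $\delta(F) = 1$, it is generated by the image of $\q_1$, because $\lambda_1(\varepsilon) = -1$. But $\q_1\cO_K$ is the square of an ideal, so its image in $V$ is trivial. This proves the claim.

Let $Y := \Hom(V,\{\pm1\})$, viewed as a group of Galois characters of $K$. Let $X$ be the group of quadratic characters of $F$ that are unramified at all finite places other than the $\q_i$. The inertia group at an odd prime has only one character of order $2$, so restriction maps $X$ to $Y$. The kernel has order $2$.

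The restriction map is surjective. Indeed, a nontrivial element of $Y$ is fixed by $G$, so it cuts out a Galois extension $K'/F$ of degree $4$. The inertia group at $\q_0$ and the group $\Gal(K'/K)$ are distinct subgroups of order $2$, so $K'/F$ is biquadratic. Hence $\delta(K) = \dim Y = \dim X - 1$.

Finally, class field theory identifies $X$ with the dual of the cokernel of the map
$$
U_F/U_F^2 \longrightarrow \{\pm1\}^{\delta+1} \times \{\pm1\}^m
$$
given by the residue symbols and the signs. This map is injective (by \eqref{lambda}, if $\delta(F) = 1$). Thus $\dim X = \delta+1$.
\end{proof}

\begin{lem}
\label{start}
For every $m \ge 1$ there is a totally real field $F$ of degree $m$ with odd class number and $\delta(F) \le 1$.
\end{lem}

\begin{proof}
For $m = 1$ take $F = \Q$. For odd $m \ge 3$, Ho, Shankar, and Varma \cite[\S1]{HSV} consider the totally real fields whose rings of integers come from integral binary forms of degree $m$, ordered by height. They prove that in this infinite family the average of $|\Cl(F)[2]|$ is at most $1+2^{1-m}$, and the average of $|\Cl^+(F)[2]|$ is at most $2$.

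It follows that the fields with even class number have upper density at most $1/4$, and those with $|\Cl^+(F)[2]| \ge 4$ have upper density at most $1/3$. Any of the remaining fields will do. For even $m$, apply Proposition \ref{step} repeatedly with $\delta = 1$.
\end{proof}

\begin{cor}
\label{small}
If $n$ is even and $1 \le \delta \le n/2$, then there are infinitely many totally real fields $K$ of degree $n$ with odd class number and $\delta(K) = \delta$.
\end{cor}

\begin{proof}
Combine Lemma \ref{start} and Proposition \ref{step}, with $m = n/2$.
\end{proof}

\begin{rem}
\label{zero}
Suppose there is one totally real field of degree $m$ with odd narrow class number. Then Proposition \ref{step} shows that $\delta = 0$ occurs infinitely often in every degree $2^km$ with $k \ge 1$. So in these degrees all possible values occur. This applies for example to $m = 1,3,5$, using $\Q$ and the real subfields of the cyclotomic fields of conductors $7$ and $11$.
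\end{rem}

\section{Interpolation points ($n$ even)}
\label{evennodes}

In this section and the next, $n = 2m$ is even, $e$ is the largest power of $2$ dividing $n$, and $r$ is an integer with $1 \le r \le m$. We will construct fields of deficiency $m+r-1$.

Put $M := 8 \cdot n!$. By Dirichlet's theorem, choose a prime $w \equiv -1 \pmod M$, and then primes $p_1,\ldots,p_r$ with
$$
p_j \equiv 1 \pmod{Mwp_1\cdots p_{j-1}}.
$$
Quadratic reciprocity shows that
\begin{itemize}
\item every prime $\ell \le n$ is a square modulo $w$, and $-1$ is not;
\item $-1$, $w$, the primes $\ell \le n$, and the $p_l$ with $l \ne j$ are all squares modulo $p_j$.
\end{itemize}

\begin{defn}
\label{indices}
An index $k \in \{1,\ldots,n-1\}$ is \emph{constrained} if $k$ is even or $k < 2r$. It is a \emph{unit index} if $k$ is even and $k \ge 2r$. For constrained $k$ put
$$
c_k := \begin{cases} 1 & \text{if $k$ is even,} \\ -wp_j & \text{if $k = 2j-1$ with $j \le r$.}\end{cases}
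$$
\end{defn}

Note that $c_k \equiv 1 \pmod M$ in both cases.

We need the following special case of the theorem of Green, Tao, and Ziegler (\cite[Corollary 1.9]{GT}, made unconditional by \cite{GTmob} and \cite{GTZ}).

\begin{thm}
\label{gtz}
Let $\psi_1,\ldots,\psi_t : \Z^d \to \Z$ be affine-linear forms whose linear parts are pairwise nonproportional, and are all positive on some nonempty open convex cone $C \subset \R^d$. Suppose that no prime divides $\prod_i\psi_i(x)$ for every $x \in \Z^d$. Then there are infinitely many $x \in C \cap \Z^d$ for which all of the $\psi_i(x)$ are positive primes.
\end{thm}

\begin{prop}
\label{nodes}
There are integers $z_1 < \cdots < z_{n-1}$ with the following properties.
\begin{enumerate}
\item Every $z_k$ is divisible by $8e^2$.
\item If $k$ is odd then $z_k \equiv 0 \pmod{w^2}$, and if $k$ is even then $z_k \equiv 1 \pmod w$.
\item For each $j \le r$, the $z_k$ are distinct modulo $p_j$. Moreover, modulo $p_j$ we have $z_{2j-1} \equiv 0$, the $z_k$ with $k$ even and $k < 2j-1$ are nonsquares, and all the other $z_k$ are $n$-th roots of unity.
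\item If $k \ne l$ are constrained, and $q \nmid Mwp_1\cdots p_r$ is a prime dividing $z_k - z_l$, then $c_kc_l$ is a square modulo $q$.
\end{enumerate}
\end{prop}

\begin{proof}
If $n = 2$ take $z_1 = 0$, so suppose $n \ge 4$. Let $Q := Mwp_1\cdots p_r$. For each prime $q \mid Q$, choose $n-1$ distinct elements of $\Z_q$ satisfying whatever is required at $q$ in (1)--(3). This is possible at $p_j$, because $\F_{p_j}$ contains $n$ roots of $x^n = 1$, all of them squares, and at least $n$ nonsquares.

Choose integers $z_k^0$ that agree with these elements modulo a high power $Q'$ of $Q$, and put $z_k := z_k^0 + Q'x_k$. Then (1)--(3) hold for all $x \in \Z^{n-1}$, and for $k < l$ we have
$$
z_l - z_k = D_{kl}\,\psi_{kl}(x).
$$
Here $D_{kl}$ is a positive integer composed of primes dividing $Q$, and $\psi_{kl}$ is an integral affine-linear form whose values are prime to $Q$.

The linear part of $\psi_{kl}$ is a positive multiple of $x_l - x_k$. A prime not dividing $Q$ is greater than $n$, so the $z_k$ can be made distinct modulo such a prime. Thus Theorem \ref{gtz} applies with the cone $x_1 < \cdots < x_{n-1}$, and we can choose $x$ so that all of the $\psi_{kl}(x)$ are positive primes.

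It remains to check (4). Write $|z_k - z_l| = Dq$. By (2) and (3), the prime factors of $D$ are at most $n$, except that $w$ also divides $D$ when $k \equiv l \pmod 2$. There is nothing to prove if $k$ and $l$ are both even.

Suppose $k = 2i-1$ and $l = 2j-1$. By (3), $z_k - z_l$ is a square modulo $p_i$ and modulo $p_j$, and so is $q$. Hence $p_ip_j$ is a square modulo $q$, and $c_kc_l = w^2p_ip_j$.

Suppose $k$ is even and $l = 2j-1$, and let $\epsilon = \pm1$ be the sign of $z_k - z_l$. Then (2) and (3) give
$$
\leg{q}{w} = \leg{\epsilon}{w} = \epsilon, \qquad \leg{q}{p_j} = \leg{z_k}{p_j} = \epsilon .
$$
By quadratic reciprocity the product of these two symbols is $\bigl(\frac{-wp_j}{q}\bigr)$, so $c_kc_l = -wp_j$ is a square modulo $q$.
\end{proof}

\section{Large deficiency ($n$ even)}
\label{evensec}

Fix $z_1,\ldots,z_{n-1}$ as in Proposition \ref{nodes}, and put $P := \prod_k(x - z_k)$, of degree $n-1$. Let $S$ be the set of primes that divide $Mwp_1\cdots p_r$ or the discriminant of $P$.

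\begin{lem}
\label{evenlocal}
For each $q \in S$ there is a monic $f_q \in \Z_q[x]$ of degree $n$ such that
\begin{enumerate}
\item $f_q(z_k) \in c_k(\Z_q^\times)^2$ for every constrained index $k$,
\item $f_q(z_k) = 1$ for every unit index $k$,
\item $f_2 \equiv x^n+1 \pmod{8e^2}$, and $f_{p_j} \equiv x^n \pmod{p_j}$ for $j \le r$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: $q \mid M$.} Every $c_k$ is the square of a unit of $\Z_q$, so we can take $f_q := xP+1$. The congruence for $f_2$ follows from Proposition \ref{nodes}(1).

\smallskip\noindent\emph{Case 2: $q = p_j$.} By Proposition \ref{nodes}(3), modulo $q$ the polynomial $x^n$ takes the value $c_{2j-1}$ at $z_{2j-1}$, and the value $1$ at $z_k$ for every unit index $k$. Since the $z_k$ are distinct modulo $q$, we can make these congruences into equalities by adding to $x^n$ an element of $q\Z_q[x]$ of degree at most $n-2$. Call the result $f_q$. For constrained $k \ne 2j-1$, both $c_k$ and $f_q(z_k) \equiv z_k^n$ are nonzero squares modulo $q$.

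\smallskip\noindent\emph{Case 3: $q = w$.} The polynomials $\prod_{k\text{ odd}}(x-z_k)$ and $\prod_{k\text{ even}}(x-z_k)$ generate the unit ideal of $\Z_w[x]$. So there is an $H \in \Z_w[x]$ of degree at most $n-2$ that is congruent to $c_1 + x$ modulo the first, and to $1$ modulo the second. Take $f_w := xP+H$. For $j \le r$, Proposition \ref{nodes}(2) gives
$$
f_w(z_{2j-1})/c_{2j-1} \equiv p_1/p_j \equiv 1 \pmod w .
$$

\smallskip\noindent\emph{Case 4: all other $q \in S$.} Partition the $z_k$ by their residues modulo $q$. This factors $P$ into pairwise comaximal polynomials $P_I \in \Z_q[x]$. By Proposition \ref{nodes}(4), the constants $c_k$ belonging to one part $I$ lie in a single square class of $\Z_q^\times$. Let $c_I$ represent this class, taking $c_I := 1$ if the class is trivial or if $I$ has no constrained index. Choose $H \in \Z_q[x]$ of degree at most $n-2$ with $H \equiv c_I \pmod{P_I}$ for every $I$, and take $f_q := xP+H$.
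\end{proof}

\begin{prop}
\label{evenglobal}
There is a monic $f \in \Z[x]$ of degree $n$ such that
\begin{enumerate}
\item $(-1)^kf(z_k) > 0$ for every $k$,
\item if $k$ is constrained then $f(z_k) = c_ky_k^2$, where $y_k$ is an integer with no prime factor in $S$, and $y_k = 1$ if $k$ is a unit index,
\item if $k$ is constrained then $\gcd(y_k,f'(z_k)) = 1$,
\item $f \equiv x^n+1 \pmod{8e^2}$, and $f \equiv x^n \pmod{p_j}$ for $j \le r$.
\end{enumerate}
\end{prop}

\begin{proof}
A monic polynomial of degree $n$ can be written uniquely as $(x+t)P + H$ with $\deg H \le n-2$, and $H$ is determined by the values at the $z_k$. Write $f_q = (x+t_q)P+H_q$ in this way, so that $t_q \in \Z_q$.

For each constrained $k$, choose an integer $y_k$ so that $c_ky_k^2$ is close to $f_q(z_k)$ for all $q \in S$, taking $y_k = 1$ for unit indices. For each of the other $k$, choose a negative integer close to $f_q(z_k)$ for all $q \in S$. Let $H \in \Q[x]$ be the polynomial of degree at most $n-2$ with these values at the $z_k$. It is integral outside $S$, and close to $H_q$ for $q \in S$, so $H \in \Z[x]$.

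If $t \in \Z$ is close to $t_q$ for all $q \in S$, then $f := (x+t)P+H$ satisfies (1), (2), and (4). Now let $\ell$ be a prime dividing one of the $y_k$. Then $\ell \notin S$, so $\ell > n$ and $\ell \nmid P'(z_k)$ for every $k$. Since
$$
f'(z_k) = (z_k+t)P'(z_k) + H'(z_k),
$$
condition (3) excludes at most $n-1$ classes of $t$ modulo $\ell$. So the Chinese remainder theorem provides a suitable $t$.
\end{proof}

\begin{thm}
\label{even}
If $n$ is even and $n/2 \le \delta \le n-1$, then there are infinitely many totally real fields $K$ of degree $n$ with $\delta(K) = \delta$.
\end{thm}

\begin{proof}
Take $r := \delta - m + 1$, and let $f$ be as in Proposition \ref{evenglobal}. By (1), $f$ has $n$ real roots, and
$$
\theta_1 < z_1 < \theta_2 < \cdots < z_{n-1} < \theta_n .
$$
By (2) and (4), $f(x+z_{2j-1})$ is an Eisenstein polynomial at $p_j$. So $K := \Q[x]/(f)$ is a totally real field of degree $n$, and $p_j\cO_K = \p_j^n$. We obtain infinitely many fields, because $p_1$ can be arbitrarily large.

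Let $u \in U_K$. By Lemma \ref{dyadic} we have $\N u = 1$, that is, $\sigma_n(u) = 0$. Fix a constrained index $k$. We compute the product of the symbols $(\theta - z_k,u)_v$ above each prime $q$.

If $q = 2$, the product is $1$ by Lemma \ref{dyadic}. If $q = p_j$, it is $1$ by Lemma \ref{norm}(1). If $q \nmid 2f(z_k)$, it is $1$ because $\theta - z_k$ is a unit above $q$.

If $q \mid y_k$, then $z_k$ is a simple root of $f$ modulo $q$ by (3). So exactly one prime above $q$ divides $\theta - z_k$, and its completion is $\Q_q$. The valuation there is $2\,\ord_q(y_k)$, so the product is again $1$.

The only case left is that $q = w$ and $k$ is odd. Then $\ord_w f(z_k) = 1$, so exactly one prime $\w$ above $w$ divides $\theta - z_k$, and the valuation there is $1$. This prime does not depend on $k$, because $z_k \equiv 0 \pmod w$. The product is the quadratic residue symbol of $u$ modulo $\w$.

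Lemma \ref{signs} now shows that every unit satisfies
\begin{equation}
\label{relations}
\sigma_2(u) = \sigma_4(u) = \cdots = \sigma_{n}(u) = 0, \qquad \sigma_1(u) = \sigma_3(u) = \cdots = \sigma_{2r-1}(u).
\end{equation}
These are $m+r-1$ independent relations, so $\delta(K) \ge m+r-1$.

On the other hand, if $k$ is a unit index then $f(z_k) = 1$. So $\theta - z_k$ is a unit, and it is negative at exactly the first $k$ real places. There are $m-r$ unit indices. The corresponding units, together with $-1$, have independent signatures. Hence $\delta(K) \le n - (m-r+1) = m+r-1$.
\end{proof}

Corollary \ref{small} and Theorem \ref{even} together give Theorem \ref{thma}.

\section{Interpolation points ($n$ odd)}
\label{oddnodes}

From now on $n \ge 5$ is odd, and the notation of \S\S\ref{evennodes}--\ref{evensec} is no longer in force. Put
$$
g := (n-1)/2, \qquad r := \lfloor (n+1)/6 \rfloor .
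$$
Then $1 \le r \le g$, $\;g + 3r \le n$, and $g + r = \lfloor(2n-1)/3\rfloor$.

Fix a positive multiple $M$ of $16 \cdot n!$, and let $S_0$ be the set of its prime factors. Choose distinct integers
$$
a_1,\ldots,a_r \equiv 2 \pmod M, \qquad b_1,\ldots,b_{n-3r} \equiv 0 \pmod M
$$
such that
$$
a_1 < b_1 < a_2 < b_2 < \cdots < a_r < b_r < b_{r+1} < \cdots < b_g,
$$
and $b_k < a_1$ for $k > g$. Let $A_j := jMi \in \Z[i]$ for $1 \le j \le r$.

\begin{defn}
The \emph{nodes} are the $n$ numbers $a_j$, $b_k$, $A_j$, $\bar{A}_j$. Let $P \in \Z[x]$ be the monic polynomial of degree $n$ whose roots are the nodes. For $d \in \{1,3\}$, let $S_d$ be the set of primes $q \notin S_0$ that divide the discriminant of $P$ and satisfy $q \equiv d \pmod 4$. Put $S := S_0 \cup S_1 \cup S_3$.
\end{defn}

Suppose $z \ne z'$ are nodes and $z$ is not real. The imaginary part of $z - z'$ is $kM$ with $0 < |k| \le 2r$, so all of its prime factors lie in $S_0$. The primes of $S_3$ are inert in $\Z[i]$, and therefore
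\begin{equation}
\label{inert}
\text{every prime factor of $z - z'$ lies above $S_0 \cup S_1$.}
\end{equation}

By Dirichlet's theorem for $\Z[i]$, choose successively Gaussian primes $\pi_1,\ldots,\pi_r$, whose norms $p_j$ are distinct rational primes outside $S$, such that
\begin{align}
\pi_j &\equiv 1 \pmod{Mp_1\cdots p_{j-1}\textstyle\prod_{q \in S_1}q}, \label{pi1}\\
p_j &\equiv -1 \pmod q \quad\text{for every $q \in S_3$.} \label{pi3}
\end{align}
The second condition can be met because the norm from $\F_{q^2}$ to $\F_q$ is surjective.

\begin{lem}
\label{quartic}
The following are nonzero fourth powers modulo $\pi_j$:
\begin{enumerate}
\item $-1$, $2$, and $z - z'$ for nodes $z \ne z'$ that are not both real,
\item $\pi_l$ and $\bar\pi_l$ for $l \ne j$,
\item $\bar\pi_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\pi_j \equiv 1 \pmod{16}$, it is a fourth power in $\Q_2(i)$. So the product formula for the quartic symbol has the following consequence: if $\beta \in \Z[i]$ is prime to $\pi_j$, and $\pi_j$ is congruent to $1$ modulo every odd prime factor of $\beta$, then $\beta$ is a fourth power modulo $\pi_j$.

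By \eqref{inert} and \eqref{pi1}, this proves (1), and also (2) for $l < j$. If $l > j$, then $\pi_l \equiv \bar\pi_l \equiv 1 \pmod{p_j}$.

For (3), write $\pi_j = x+iy$, so that $x \equiv 1 \pmod{16}$ and $\bar\pi_j \equiv 2x \pmod{\pi_j}$. By (1) and quartic reciprocity,
$$
\leg{\bar\pi_j}{\pi_j}_4 = \leg{x}{\pi_j}_4 = \leg{\pi_j}{x}_4 = \leg{i}{x}_4\leg{y}{x}_4 .
$$
The first factor on the right is $i^{(x^2-1)/4} = 1$. The second is $1$ because $x$ and $y$ are coprime rational integers (see \cite[Chapter 9]{IR}).
\end{proof}

\section{Large deficiency ($n$ odd)}
\label{oddsec}

For each $q \in S_0$, fix an \'etale $\Q_q$-algebra $L_q$ of degree $n$. Let
$$
\Sigma := S \cup \{p_1,\ldots,p_r,\infty\}.
$$

\begin{defn}
For each node $z$, put $e_z := 2$ if $z$ is real and $e_z := 4$ otherwise. Define constants $c_z \in \Q(z)$ by
$$
c_{b_k} := 1, \qquad c_{a_j} := -p_j, \qquad c_{A_j} := \pi_j, \qquad c_{\bar{A}_j} := \bar\pi_j .
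$$
For $q \in \Sigma$, a monic polynomial $f \in \Q_q[x]$ of degree $n$ is \emph{admissible} if for every node $z$, the element $-f(z)/c_z$ is an $e_z$-th power in $(\Q(z)\otimes\Q_q)^\times$.
\end{defn}

\begin{lem}
\label{oddlocal}
For each $q \in \Sigma$ there is an admissible $f_q$ with the property listed below. Each of these properties also holds for all monic polynomials of degree $n$ that are close enough to $f_q$.
\begin{enumerate}
\item If $q \in S_0$, then $\Q_q[x]/(f_q) \cong L_q$, and all roots of $f_q$ are congruent to $1$ modulo $M$.
\item If $q \in S_1 \cup S_3$, then $f_q \in \Z_q[x]$, and its values at the nodes are units.
\item If $q = p_j$, view $\Z[i]$ inside $\Z_q$ by completing at $\pi_j$. Then $f_q \in \Z_q[x]$,
$$
f_q \equiv (x-a_j)^2(x-A_j)^{n-2} \pmod q,
$$
and $f_q(a_j)$ and $f_q(A_j)$ have valuation $1$.
\item If $q = \infty$, then $f_q$ has $n$ distinct real roots, none of them a node. Exactly $2j-1$ of them are less than $a_j$, and for $k \le g$ exactly $2k$ are less than $b_k$.
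\end{enumerate}
\end{lem}

\begin{proof}
The properties are open conditions, by Krasner's lemma in the case of (1). So we need only construct the $f_q$.

\smallskip\noindent\emph{Case 1: $q \in S_0$.} Let $\xi$ be an integral element that generates $L_q$, and let $f_q$ be the characteristic polynomial of $1+M\xi$. Then $-f_q(z) \equiv (1-z)^n \pmod M$. This is $-1$ for $z = a_j$ and $1$ for the other nodes, so $-f_q(z) \equiv c_z \pmod M$ by \eqref{pi1}. Hence $f_q$ is admissible.

\smallskip\noindent\emph{Case 2: $q \in S_1 \cup S_3$.} If $q \in S_1$, then every $c_z$ is an $e_z$-th power by \eqref{pi1}, since $-1$ is a square in $\Q_q$. Take $f_q := P-1$.

If $q \in S_3$, then $c_z$ is a square for every real node $z$, by \eqref{pi3}. By \eqref{inert}, the factor $\prod_{z\text{ real}}(x-z)$ of $P$ and the factors $(x-A_j)(x-\bar{A}_j)$ are pairwise comaximal in $\Z_q[x]$, and $\Z_q[A_j] = \Z_q[i]$. So there is an $H \in \Z_q[x]$ of degree less than $n$ with value $1$ at the real nodes and value $\pi_j$ at $A_j$. Take $f_q := P - H$.

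\smallskip\noindent\emph{Case 3: $q = p_j$.} Both embeddings of $\Q(i)$ in $\Q_q$ are accounted for if we fix one of them and consider all $n$ nodes. The nodes are distinct modulo $q$. Take
$$
f_q := \bigl((x-a_j)^2 + q\alpha\bigr)\bigl((x-A_j)^{n-2} + q\beta\bigr)
$$
with $\alpha,\beta \in \Z_q^\times$. We can choose $\alpha$ so that $-f_q(a_j)/c_{a_j} \equiv 1 \pmod q$, and $\beta$ so that $-f_q(A_j)/c_{A_j} \equiv 1 \pmod q$. For any other node $z$ we have
$$
-f_q(z) \equiv (a_j - z)^2(A_j - z)^{n-2} \pmod q .
$$
By Lemma \ref{quartic}(1) this is a nonzero square, and it is a fourth power if $z$ is not real. By Lemma \ref{quartic}, $c_z$ is a nonzero fourth power modulo $q$. So $f_q$ is admissible.

\smallskip\noindent\emph{Case 4: $q = \infty$.} The ordering of the nodes allows us to place the roots as in (4), with all of them greater than the $b_k$ for $k > g$. Then $-f_q(z)$ is negative at the $a_j$ and positive at the $b_k$, so $f_q$ is admissible.
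\end{proof}

\begin{prop}
\label{oddglobal}
There are monic polynomials $f \in \Q[x]$ of degree $n$, arbitrarily close to $f_q$ for all $q \in \Sigma$, with the following property. For every prime $\ell \notin \Sigma$, every root $\vartheta \in \bar\Q_\ell$ of $f$, and every node $z$, we have $\ord_\ell(\vartheta - z) \in e_z\Z$. Here $\ord_\ell(\ell) = 1$.
\end{prop}

\begin{proof}
Given elements $y_z \in \Q(z)^\times$ with $y_{\bar z} = \bar{y}_z$, let $H \in \Q[x]$ be the polynomial of degree at most $n-1$ with $H(z) = -c_zy_z^{e_z}$ for every node $z$. Since the $f_q$ are admissible, weak approximation lets us choose the $y_z$ so that $P+H$ is close to $f_q$ for all $q \in \Sigma$. The coefficient of $x^{n-1}$ in $H$ is $\sum_z H(z)/P'(z)$. After a small change in $y_{b_1}$ we may assume that it is nonzero.

Let $T$ be the finite set of primes outside $\Sigma$ above which this coefficient, or one of the $y_z$, is not a unit. Choose $t \in \Q^\times$ close to $1$ at the places of $\Sigma$, and so close to $0$ at each $\ell \in T$ that $t^4H \in \ell\Z_\ell[x]$. Put
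$$
f := P + t^4H, \qquad\text{so that}\quad f(z) = -c_zt^4y_z^{e_z}.
$$
Fix $\ell \notin \Sigma$. The nodes are distinct modulo $\ell$, and the $c_z$ are units. If also $\ell \notin T$, then $H \in \Z_\ell[x]$, and its leading coefficient and its values at the nodes are units.

Suppose $\ell \in T$ or $\ord_\ell(t) > 0$. Then $f \equiv P \pmod \ell$, so the roots of $f$ are integral and have distinct reductions. Hence $\ord_\ell(\vartheta - z)$ is either $0$ or $\ord_\ell f(z)$, and the latter lies in $e_z\Z$.

Suppose $\ell \notin T$ and $\ord_\ell(t) = 0$. Then the roots are integral and $f(z)$ is a unit, so $\ord_\ell(\vartheta - z) = 0$.

Suppose $\ell \notin T$ and $\ord_\ell(t) < 0$. The Newton polygon of $t^{-4}f = t^{-4}P + H$ shows that one root has valuation $4\,\ord_\ell(t)$. For that root, $\vartheta - z$ has the same valuation. The other roots are integral and reduce to roots of $H$, so for them $\vartheta - z$ is a unit.
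\end{proof}

\begin{thm}
\label{odd}
Suppose $f$ is as in Proposition \ref{oddglobal}, has the properties listed in Lemma \ref{oddlocal}, and is irreducible. Then $K := \Q[x]/(f)$ is totally real, and
$$
\delta(K) \ge g + r = \lfloor(2n-1)/3\rfloor .
$$
\end{thm}

\begin{proof}
The field is totally real by Lemma \ref{oddlocal}(4). By Lemma \ref{oddlocal}(3) and Hensel's lemma, $f$ factors over $\Q_{p_j}$ as an Eisenstein polynomial of degree $2$ in $x - a_j$ times one of degree $n-2$ in $x - A_j$. So
$$
p_j\cO_K = \p_j^2\q_j^{n-2}.
$$
Moreover, $\theta - a_j$ is a uniformizer at $\p_j$, and $\theta - A_j$ is a uniformizer at the prime $\mathfrak{Q}_j$ of $K(i)$ above $\q_j$ and $\pi_j$. With these two exceptions, all of the elements $\theta - a_l$, $\theta - b_k$, and $\theta - A_l$ are units at all primes above $p_j$.

Let $u \in U_K$ have norm $1$. We first apply the product formula to the quartic symbols of $\theta - A_j$ and $u$ in the totally complex field $K(i)$.
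\begin{itemize}
\item Above $S_0$, the element $\theta - A_j \equiv 1 \pmod M$ is a fourth power.
\item Above the other finite places of $\Sigma$, it is a unit except at $\mathfrak{Q}_j$.
\item Outside $\Sigma$, its valuations are divisible by $4$, by Proposition \ref{oddglobal}.
\end{itemize}
So all of the symbols away from $\mathfrak{Q}_j$ are trivial, and hence so is the symbol at $\mathfrak{Q}_j$. Thus $u(\q_j)$ is a fourth power. By Lemma \ref{norm}(2),
\begin{equation}
\label{square}
\text{$u(\p_j)$ is a square for every $j \le r$.}
\end{equation}

Now let $z$ be a real node, and consider the quadratic symbols $(\theta - z,u)_v$ at the finite places of $K$. Above $q \in S_0$, the element $\theta - z$ is congruent modulo $M$ to $c := 1$ if $z = b_k$, and to $c := -1$ if $z = a_j$. So the product of the symbols above $q$ is $(c,\N u)_q = 1$. At the $\p_j$ the symbols are trivial by \eqref{square}. At all other finite places they are trivial because $\theta - z$ has even valuation. Lemma \ref{signs} therefore gives
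$$
\sigma_{2k}(u) = 0 \quad (1 \le k \le g), \qquad \sigma_{2j-1}(u) = 0 \quad (1 \le j \le r).
$$

Also $\sigma_n(u) = 0$, and $n > 2r-1$. So the signatures of the units of norm $1$ span a space of dimension at most $n - g - r - 1$. These units have index $2$ in $U_K$, so the signature rank of $K$ is at most $n - g - r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
Add three new primes to the given set. At these primes, let $L_q$ be a product of unramified fields of degrees $(n)$, $(n-1,1)$, and $(2,1,\ldots,1)$, respectively. Choose $M$ divisible by all primes in the enlarged set, and choose $L_q$ arbitrarily for the other $q \in S_0$.

Let $f$ be as in Proposition \ref{oddglobal}, close enough to the $f_q$. Its Galois group contains an $n$-cycle, an $(n-1)$-cycle, and a transposition, so it is $S_n$. The field $K = \Q[x]/(f)$ has the required completions by Lemma \ref{oddlocal}(1), and Theorem \ref{odd} bounds its deficiency. It is ramified at $p_1$, which can be arbitrarily large, so there are infinitely many such fields.
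\end{proof}

\begin{cor}
For odd $n \ge 5$, there are infinitely many totally real $S_n$-fields $K$ of degree $n$ for which the kernel of $\Cl^+(K) \to \Cl(K)$ meets $2\Cl^+(K)$ in a subgroup of rank at least $\lfloor(n+1)/6\rfloor$.
\end{cor}

\begin{proof}
The kernel has rank $\delta(K) \ge g+r$. Its image in $\Cl^+(K)/2\Cl^+(K)$ has rank at most $g$, by \eqref{af}.
\end{proof}

\begin{rem}
A monic polynomial of degree $n$ has $n$ free coefficients. In this section each of the first $g$ relations among signs used one of them, and each further relation used three, for $a_j$, $A_j$, and $\bar{A}_j$. This is the source of the fraction $2/3$. Reaching $\delta = n-1$ in the same way would require about $2n$ prescribed values, so some other idea seems to be needed.
\end{rem}

\end{document}
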